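\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eP}{\mathbb{P}}
\newcommand{\iC}{\mathcal{C}}
\newcommand{\iG}{\mathcal{G}}
\newcommand{\iK}{\mathcal{K}}
\newcommand{\iB}{\mathcal{B}}
\newcommand{\LB}{\mathcal{LB}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rmq}{Remark}[section]
\newtheorem{assume}{Assumption}[section]

\title{Sharp uniqueness and regularity for a diffusion-growth-fragmentation equation in a chemostat}
\author{Claude}
\date{Autonomous unpublished manuscript}

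\begin{document}
\maketitle

\begin{abstract}
We consider Tchouanti's chemostat model, a degenerate diffusion-growth-fragmentation equation coupled with a resource $r$, with coefficients that are only Lipschitz continuous. We prove that the solution is unique if the diffusion coefficient satisfies $D(x,r)\geq c\min(x,1)$, and that this bound cannot be replaced by $c\min(x,1)^p$ for any $p>1$. With no lower bound at all, solutions with a first moment can separate only at a critical point of the resource. When $D\geq cx$, we find the exact range of Besov regularity of the density $u$: the function $D^{1/2}u$ belongs to $\iB^\lambda_{1,\infty}$ for $\lambda\leq 1$ and $\lambda<\frac12+\theta$, where $\theta>0$ is an explicit boundary index. The range known previously was $\lambda\leq(5-2\sqrt6)/3\approx0.034$.
\medskip

\noindent\textbf{keywords} Diffusion-growth-fragmentation equation $\cdot$ Feller-type diffusion $\cdot$ Uniqueness and non-uniqueness $\cdot$ Besov regularity.
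\end{abstract}

\section{Introduction}

A chemostat is a vessel of fixed volume, fed with nutrient and drained at a common rate, in which microorganisms are cultivated. Extending the growth-fragmentation model of Campillo and Fritsch \cite{CF}, Tchouanti \cite{T} considered cells carrying a trait $x\geq0$ that follows a diffusion whose coefficients depend on the resource. In the large population limit, the trait density $u_t$ and the resource $R_t$ solve
\begin{equation}\label{PDE}
\left\{\begin{aligned}
&\partial_tu_t=\partial_x^2\big(D(x,R_t)u_t\big)-\partial_x\big(\zeta(x,R_t)u_t\big)+\iG^\dag[b(\cdot,R_t)u_t]-d(x)u_t,\\
&\dot R_t=r_{in}-R_t-\int_0^\infty\chi(x,R_t)u_t(x)dx,
\end{aligned}\right.
\end{equation}
with no flux at $x=0$. Here $b,d,\chi$ are the rates of division, death and consumption. The operator $\iG^\dag$ is the adjoint of $\iG[f](x)=-f(x)+2\int_0^1f(\alpha x)M(d\alpha)$, where $M$ is a symmetric probability measure on $(0,1)$. At $x=0$ the diffusion $D$ vanishes and the drift $\zeta$ is positive.

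Measure solutions exist for Lipschitz coefficients \cite[Theorem 2.1]{T}. Their uniqueness is proved in \cite[Theorems 3.1 and 3.3]{T} in two situations: either $D$ does not depend on the resource, or all the coefficients have two bounded derivatives in $x$ and $D>0$ away from the origin. Neither covers, for instance, $D(x,r)=x+\min(x,r)$. If in addition $\zeta\geq c$, $D\geq cx$ and the initial measure has a first moment, then \cite[Theorem 4.1]{T} gives a density with $D^{1/2}u_t\in\iB^\lambda_{1,\infty}$ for $\lambda\leq(5-2\sqrt6)/3$.

We work under the hypotheses of the existence theorem (Assumption \ref{ass} below). Our results involve the boundary index
\begin{equation}\label{theta}
\theta=1\wedge\liminf_{x\downarrow0}\ \inf_r\frac{x\,\zeta(0,r)}{D(x,r)},
\end{equation}
which is always positive because $D(x,r)\leq Cx$.
\begin{itemize}
\item The solution is unique if $D\geq c(x\wedge1)^p$ with $1\leq p<1+\theta/2$, and so always if $p=1$. The range becomes $p<1+\theta$ if the $x$-derivatives of $\zeta,b,d,\chi$ have bounded variation (Theorem \ref{uniq}).
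\item For all $\theta\in(0,1]$ and $p>1+\theta$, uniqueness can fail, even in this smaller class (Theorem \ref{nonuniq}). Thus the hypotheses of the existence theorem do not imply uniqueness, and $p=1$ is the only exponent that works for all Lipschitz coefficients.
\item With no lower bound on $D$, solutions with a first moment can separate only at a time when $\dot R_t=0$ (Theorem \ref{clock}).
\item If $D\geq cx$, the Besov estimate of \cite{T} holds for all $\lambda\leq1$ such that $\lambda<\frac12+\theta$, and in general for no other $\lambda$ (Theorem \ref{dens} and Proposition \ref{sharp}). The lower bound on $\zeta$ is not needed, and a moment of order $1/2$ suffices.
\end{itemize}
For a prescribed value of $\theta$, we do not decide uniqueness at $p=1+\theta$, nor for $1+\theta/2\leq p<1+\theta$ without the bounded variation hypothesis. The two uniqueness theorems of \cite{T} allow some more degenerate $D$, and remain complementary to ours.

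The difficulty is that $\sqrt D$ is only $1/2$-H\"older continuous and depends on the solution. The coupling arguments of Fontbona and M\'el\'eard \cite{FM} and of Claisse, Kang and Tan \cite{CKT} use a Lipschitz volatility. The Schauder theories of Bass and Perkins \cite{BP} and of Epstein and Mazzeo \cite{EM} need regularity of $D/x$, which here may have no limit at $0$. As in \cite{T} we argue by duality. The new ingredient is a time-integrated bound on the second derivative of the backward solution that uses only Lipschitz norms. On the negative side, the closest result is that of Bergerhausen, Nikolaev and Pr\"omel \cite{BNP}, who proved non-uniqueness for driftless McKean--Vlasov equations with H\"older volatility, started from a Dirac mass at a zero of the volatility. In our example $D>0$ on $(0,\infty)$, the drift points inward at $0$, and the initial measure has a density.

The Besov estimate of \cite{T} follows the method of Debussche and Romito \cite{DR,Ro}. Local regularity of densities away from the degeneracy is studied in \cite{Ro,El}, and De Marco \cite{DM} treats square root diffusions with locally smooth coefficients. To reach the boundary with the optimal exponent, we combine interior estimates at every scale with a sharp bound on the mass near $0$.

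Section 2 introduces the weak formulation and a regularized backward equation. Section 3 contains the uniqueness theorems and the counterexample, and Section 4 deals with the density. The classical interior estimates that we use are stated in Appendix \ref{app}.

\paragraph{Notations}
\begin{itemize}
\item $\la\mu,f\ra=\int f\,d\mu$. A prime denotes a derivative in space.
\item $\|\phi\|_{\LB}=\|\phi\|_\infty+\|\phi\|_{\rm Lip}$, and $\Var$ is the total variation on $\R_+$.
\item $\eta$ is a smooth non-increasing function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.
\item $\Delta_hf=f(\cdot+h)-f$, functions on $\R_+$ being extended by zero. For $0<\lambda<2$,
\[ \|f\|_{\iB^\lambda_{1,\infty}}=\|f\|_{L^1(\R)}+\sup_{0<|h|\leq1}|h|^{-\lambda}\|\Delta_h^2f\|_{L^1(\R)}. \]
\item The constants $c,C>0$ may depend on the coefficients, the exponents, $T$ and the initial masses. They never depend on regularization parameters.
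\end{itemize}

\section{The limit system and its regularization}

\subsection{Description}
Fix $T>0$ and $\bar R\geq r_{in}>0$. The following is Assumption 2.1 of \cite{T}. It is in force throughout.

\begin{assume}\label{ass}\leavevmode
\begin{itemize}
\item[\rm(A.1)] $\zeta,D,b,d,\chi$ are Lipschitz continuous on $\R_+\times[0,\bar R]$.
\item[\rm(A.2)] $b,d,\chi$ are non-negative and bounded, and $\chi(\cdot,0)=0$.
\item[\rm(A.3)] $D\geq0$, $D(0,\cdot)=0$ and $\zeta_0:=\min_r\zeta(0,r)>0$.
\end{itemize}
\end{assume}

Put $L_rf=D(\cdot,r)f''+\zeta(\cdot,r)f'$ and $\iK_rf=b(\cdot,r)\iG[f]-df$. A \emph{solution} is a pair $(\nu,R)$, where $(\nu_t)_{t\leq T}$ is a weakly continuous path of finite non-negative measures on $\R_+$ and $R$ takes values in $[0,\bar R]$, such that for all $f\in\iC^2_c(\R_+)$,
\begin{equation}\label{weak}
\la\nu_t,f\ra=\la\nu_0,f\ra+\int_0^t\la\nu_s,(L_{R_s}+\iK_{R_s})f\ra ds,\qquad
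\dot R_t=r_{in}-R_t-\la\nu_t,\chi(\cdot,R_t)\ra.
\end{equation}
By \cite[Theorem 2.1]{T}, there is a solution for every initial condition $(\nu_0,R_0)$.

The functions $L_r[\eta(\cdot/n)]$ and $D\,\partial_x[\eta(\cdot/n)]$ are bounded uniformly in $n$ and vanish on $[0,n]$. Truncation therefore extends \eqref{weak} to
\begin{equation}\label{weak2}
\la\nu_t,f_t\ra=\la\nu_0,f_0\ra+\int_0^t\la\nu_s,(\partial_s+L_{R_s}+\iK_{R_s})f_s\ra ds
\end{equation}
for all $f\in\iC^{1,2}([0,t]\times\R_+)$ such that $f$, $f'$ and $(\partial_s+L_{R_s})f$ are bounded. For $\beta\in[0,1]$, the function $f=(1+x)^\beta(1+x/n)^{-\beta}$ is concave and $0\leq(1+x)f'\leq f$, so that $(L_r+\iK_r)f\leq Cf$. By Gronwall's lemma and monotone convergence,
\begin{equation}\label{mom}
\sup_{t\leq T}\la\nu_t,(1+x)^\beta\ra\leq C\la\nu_0,(1+x)^\beta\ra.
\end{equation}
In particular $|\dot R|\leq C$. The index $\theta$ enters through the next lemma, whose test function is modelled on the Laplace transform of the Feller diffusion.

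\begin{lemma}\label{mass}
Let $0<\gamma<\theta$. Every solution satisfies, for $\delta>0$ and $0<t\leq T$,
\[ \nu_t([0,\delta])\leq C(\delta/t)^\gamma\qquad\text{and}\qquad\la\nu_t,x^{-\gamma}\ra\leq Ct^{-\gamma}. \]
\end{lemma}
\begin{proof}
We have $\gamma D(x,r)\leq x\zeta(0,r)$ for small $x$. Hence, for all $x\geq0$,
\[ \gamma D(x,r)\leq x\zeta(0,r)+Cx^2,\qquad\zeta(x,r)\geq\zeta(0,r)-Cx. \]
Let $m_s=\delta+\gamma^{-1}\int_s^t\zeta(0,R_\sigma)d\sigma$, $z=x/m_s$ and $f_s(x)=(\delta/m_s)^\gamma e^{-z}$. Then
\[ \partial_sf_s=-\frac{\zeta(0,R_s)}{\gamma m_s}(z-\gamma)f_s,\qquad
L_{R_s}f_s\leq\frac{\zeta(0,R_s)}{\gamma m_s}(z-\gamma)f_s+C(z+z^2)f_s. \]
Thus $(\partial_s+L_{R_s}+\iK_{R_s})f_s\leq C(\delta/m_s)^\gamma$. Since $m_s\geq\zeta_0(t-s)$ and $\gamma<1$, \eqref{weak2} gives $\la\nu_t,e^{-x/\delta}\ra\leq C(\delta/t)^\gamma$, which implies the first bound. For the second, write $\la\nu_t,x^{-\gamma}\ra=\gamma\int_0^\infty\delta^{-\gamma-1}\nu_t([0,\delta])d\delta$ and, for $\delta\leq t$, use the first bound with an exponent in $(\gamma,\theta)$.
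\end{proof}

\subsection{The regularized backward equation}\label{secreg}
Let $(\nu,R)$ be a solution, with $R$ extended by constants outside $[0,T]$. Extend $D(\cdot,r)$ and $\zeta(\cdot,r)-\zeta(0,r)$ to odd functions on $\R$. For $\eps\leq1/4$, let $j_\eps$ be a smooth even probability density, supported in $[-\eps,\eps]$ and non-increasing on $\R_+$. We denote by $a(s,x)$ and $v(s,x)$ the convolutions of $D(x,R_s)$ and $\zeta(x,R_s)$ with $j_\eps(s)j_\eps(x)$.

These functions are smooth, their derivatives of positive order are bounded, and their Lipschitz constants in $(s,x)$ are bounded independently of $\eps$. For $x\geq0$,
\begin{equation}\label{approx}
|a(s,x)-D(x,R_s)|\leq C(x\wedge\eps),\qquad|v(s,x)-\zeta(x,R_s)|\leq C\eps,\qquad v(s,0)\geq\zeta_0.
\end{equation}
On odd functions, convolution in $x$ acts through the kernel $j_\eps(x-y)-j_\eps(x+y)$, which is non-negative for $x,y\geq0$. It fixes $x$, and it increases $x|x|^{p-1}$ on $\R_+$ if $p\geq1$. Consequently $a\geq0$ on $\R_+$, and each of the bounds $D\geq cx$ and $D\geq c(x\wedge1)^p$ passes to $a$, up to the value of $c$. Likewise, if $\gamma<\theta$ and $\eps$ is small, then $\gamma a(s,x)\leq xv(s,0)$ on a fixed neighbourhood of $0$ in $\R_+$.

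Suppose that $a>0$ for $x>0$, and consider the non-negative diffusions
\[ dX_s=v(s,X_s)ds+\sqrt{2a(s,X_s)}\,dW_s,\qquad dY_s=(v+a')(s,Y_s)ds+\sqrt{2a(s,Y_s)}\,dW_s. \]
We use the following facts from \cite[Theorem 3.2 and its proof]{T}. For $\phi\in\iC_b^\infty(\R_+)$, the function $f_s(x)=\E_{s,x}[\phi(X_t)]$ is a classical solution of
\begin{equation}\label{back}
\partial_sf+af''+vf'=0\quad\text{on }[0,t)\times(0,\infty),\qquad f_t=\phi.
\end{equation}
Its second derivative is bounded, by a constant that depends on $\eps$, and
\begin{equation}\label{FK}
f_s'(x)=\E_{s,x}\Big[\phi'(Y_t)\exp\int_s^tv'(\sigma,Y_\sigma)d\sigma\Big].
\end{equation}
In \cite{T} the coefficients depend on time through $R$, but the proof uses only the properties of $a$ and $v$ listed above. By local parabolic regularity, $f$ is smooth on $[0,t]\times(0,\infty)$. By \eqref{FK}, $\|f_s\|_{\LB}\leq C\|\phi\|_{\LB}$.

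Let $(\tilde\nu,\tilde R)$ be any solution, possibly $(\nu,R)$ itself. By Lemma \ref{mass}, $\tilde\nu_s(\{0\})=0$ for $s>0$. Applying \eqref{weak2} to $f_s(\cdot+h)$ and letting $h\downarrow0$, we obtain
\begin{equation}\label{dual}
\la\tilde\nu_t,\phi\ra=\la\tilde\nu_0,f_0\ra+\int_0^t\big\la\tilde\nu_s,(D(\cdot,\tilde R_s)-a)f_s''+(\zeta(\cdot,\tilde R_s)-v)f_s'+\iK_{\tilde R_s}f_s\big\ra ds.
\end{equation}

\section{Uniqueness of the solution}

To exploit \eqref{dual} we need bounds on $f''$ that do not depend on $\eps$. We establish them first. We then prove the two uniqueness theorems and construct the counterexample.

\subsection{Estimates on the second derivative}
In this subsection $\|\phi\|_{\LB}\leq1$, and all functions are written in the reversed time $\tau=t-s$. Put $g=f'$ and $w=f''$. Then $|g|\leq C$ and
\begin{equation}\label{gw}
\partial_\tau g=ag''+(a'+v)g'+v'g,\qquad\partial_\tau w=\big(aw'+(a'+v)w+v'g\big)'.
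\end{equation}
The lower bound
\begin{equation}\label{low}
a(\tau,x)\geq c(x\wedge1)^p,\qquad p\geq1,
\end{equation}
is assumed only where indicated.

\begin{lemma}\label{point}
Let $0<\tau\leq t$, $x>0$ and $a_0=a(\tau,x)$.
\begin{enumerate}
\item We have $|w(\tau,x)|\leq C(1+x)/a_0+C(a_0\tau)^{-1/2}$.
\item If $x\leq1$ and $\tau\geq a_0$, then
\[ |w(\tau,x)|\leq C+C\int_0^\tau\int_0^{2x}\frac{|w(\sigma,y)|}{(a_0+\tau-\sigma)^2}\,dy\,d\sigma. \]
\item If \eqref{low} holds and $x\geq1$, then $|w(\tau,x)|\leq C\tau^{-1/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\ell=c_0\min\{a_0/(1+x),\sqrt{a_0\tau}\}$ and $Q=(\tau-\ell^2/a_0,\tau]\times(x-\ell,x+\ell)$. Recall that $a$ is Lipschitz in both variables and that $a_0\leq Cx$. For a small constant $c_0$ we thus have $Q\subset(0,\tau]\times(x/2,2x)$ and $a_0/2\leq a\leq2a_0$ on $Q$. Moreover $\ell(1+|v|)/a_0$ and $\ell^2/a_0$ are bounded there. After rescaling $Q$ to the unit cylinder, Lemma \ref{local} therefore applies to both equations in \eqref{gw}, with uniform constants. Its second part, applied to $g$, gives $|w(\tau,x)|\leq C/\ell$, which is assertion 1. Its first part, applied to $w$, gives $|w(\tau,x)|\leq C+C|Q|^{-1}\iint_Q|w|$. In assertion 2 both sides of $Q$ are comparable to $a_0$, and the claim follows.

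By assertion 1, it remains to treat $x\geq4$ in assertion 3. Let $\xi$ solve $\dot\xi_\sigma=-v(\sigma,\xi_\sigma)$ with $\xi_\tau=x$. As $|v(\sigma,y)|\leq C(1+y)$, we have $\xi_\sigma\geq2$ for $0\leq\tau-\sigma\leq c_0\wedge\tau$, with $c_0$ small. For $|y|\leq1$, the function $z(\sigma,y)=g(\sigma,\xi_\sigma+y)$ solves
\[ \partial_\sigma z=az''+\big(a'+v-v(\sigma,\xi_\sigma)\big)z'+v'z, \]
the coefficients being evaluated at $(\sigma,\xi_\sigma+y)$. The lower order coefficients are bounded. Since $a$ is Lipschitz and $a\geq c$ here, it is comparable to $a(\sigma,\xi_\sigma)$. In the new time $\int a(\sigma,\xi_\sigma)d\sigma$, the equation satisfies the hypotheses of Lemma \ref{local}(2) on a time interval of length at least $c\tau$. We apply that lemma on a cylinder of radius $c\sqrt\tau$.
\end{proof}

In particular, under \eqref{low},
\begin{equation}\label{crude}
|w(\tau,x)|\leq C\big(x^{-p}+x^{-p/2}\tau^{-1/2}\big),\qquad0<x\leq2.
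\end{equation}
This is too singular to be integrated against $\nu_s$. The positive drift at the origin gives a much better bound on average in time.

\begin{lemma}\label{L1}\leavevmode
\begin{enumerate}
\item If \eqref{low} holds and $p-1<\kappa<1$, then $\int_0^t\int_0^\delta|w|\,dx\,d\tau\leq C\delta^{1-\kappa}$ for $0<\delta\leq2$.
\item Without \eqref{low},
\[ \sup_\tau\int_0^\infty|w|\,dx+\sup_{\delta>0}\frac1\delta\int_0^t\int_0^\delta|w|\,dx\,d\tau\leq C\Big(\Var\phi'+\sup_\tau\Var v'(\tau,\cdot)\Big). \]
\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $\Phi=\sqrt{1+w^2}$ and $k=(a'+v)w+v'g$, so that $|k|\leq C\Phi$. For a smooth $\psi(\tau,x)\geq0$ with compact support in $x>0$, \eqref{gw} gives
\[ \int\psi\,\partial_\tau\Phi\,dx=-\int\psi\,\frac{w'(aw'+k)}{\Phi^3}\,dx-\int\psi'\,\frac{w(aw'+k)}{\Phi}\,dx. \]
In the first integral we use $-w'(aw'+k)\leq k^2/(4a)$. In the second, since $w^2/\Phi=\Phi-1/\Phi$, we have $w(aw'+k)/\Phi=(a\Phi)'+v\Phi+O(1)$. Hence
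\begin{equation}\label{entropy}
\frac d{d\tau}\int\Phi\psi\,dx\leq\int\Phi\,(\partial_\tau\psi+a\psi''-v\psi')\,dx+C\int\Big(\frac\psi a+|\psi'|\Big)dx.
\end{equation}
Choose $c_0$ such that $2c_0T\leq1$ and $v\geq\zeta_0/2$ for $x\leq2c_0T$, and take $\psi=x^\kappa\eta(x/(c_0\tau))$. This is allowed because $w$ is bounded for fixed $\eps$, so that cutting $\psi$ off at $x\approx h$ creates an error $O(h^\kappa)$. For the same reason, $\int\Phi\psi\,dx\to0$ as $\tau\to0$.

For $x\leq c_0\tau$ we have $\partial_\tau\psi+a\psi''-v\psi'\leq-cx^{\kappa-1}$. For $c_0\tau\leq x\leq2c_0\tau$ this expression is at most $C\tau^{\kappa-1}$, and $\Phi\leq C\tau^{-p}$ by \eqref{crude}. Integrating \eqref{entropy}, we get
\[ \int_0^t\int_0^{c_0\tau}x^{\kappa-1}|w|\,dx\,d\tau\leq C+C\int_0^T\tau^{\kappa-p}d\tau+C\int_0^1x^{\kappa-p}dx\leq C. \]
By \eqref{crude}, the integral of $x^{\kappa-1}|w|$ over $\{c_0\tau\leq x\leq2\}$ is at most $C\int_0^2x^{\kappa-p}dx$. Thus $\int_0^t\int_0^2x^{\kappa-1}|w|\leq C$, which proves the claim.

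2. We have $\partial_\tau w=(aw)''+(vw)'+v'w+v''g$. Kato's inequality yields
\[ \partial_\tau|w|\leq(a|w|)''+(v|w|)'+C|w|+C|v''| \]
in the sense of distributions on $x>0$. We test it with $\psi=\frac x{x+\delta}(1+x/n)^{-2}$, $n\geq1$. The cut-off errors at $0$ and at infinity vanish, again because $w$ is bounded. From $0\leq a\leq Cx$ and $\zeta_0-Cx\leq v\leq C(1+x)$ we obtain
\[ a\psi''-v\psi'\leq-\frac{\zeta_0\delta}{(x+\delta)^2}(1+x/n)^{-2}+C\psi. \]
Gronwall's lemma and the limit $n\to\infty$ give
\[ \sup_\tau\int\frac{x|w|}{x+\delta}dx+\int_0^t\!\int\frac{\delta|w|}{(x+\delta)^2}dx\,d\tau\leq C\Big(\Var\phi'+\sup_\tau\Var v'(\tau,\cdot)\Big) \]
for every $\delta>0$. Both bounds follow.
\end{proof}

\begin{prop}\label{key}
Assume \eqref{low}. Let $\gamma<1$ and $N(s)=\sup_{x>0}(x\wedge1)^\gamma|f_s''(x)|$. Suppose that either
\begin{itemize}
\item[\rm(i)] $\gamma>2(p-1)$ and $\|\phi\|_{\LB}\leq1$, or
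\item[\rm(ii)] $\gamma>p-1$, $\|\phi\|_{\LB}+\Var\phi'\leq1$ and $\sup_r\Var\zeta'(\cdot,r)<\infty$.
\end{itemize}
Then $\int_0^tN(s)ds\leq C$, and
\begin{equation}\label{error}
\int_0^t\Big(\|(D(\cdot,R_s)-a)f_s''\|_\infty+\|(\zeta(\cdot,R_s)-v)f_s'\|_\infty\Big)ds\leq C\eps^{1-\gamma}.
\end{equation}
\end{prop}
\begin{proof}
In case (i), choose $\kappa>p-1$ with $\gamma>p-1+\kappa$. In case (ii), put $\kappa=0$ and note that $\Var v'\leq2\sup_r\Var\zeta'(\cdot,r)$. In both cases Lemma \ref{L1} gives $\int_0^t\int_0^{2\delta}|w|\leq C\delta^{1-\kappa}$ for $\delta\leq1$.

Let $x\in[\delta/2,\delta]$, so that $c\delta^p\leq a(\tau,x)\leq C\delta$. We use \eqref{crude} for $\tau\leq C\delta$ and Lemma \ref{point}(2) for $\tau\geq C\delta$. By Fubini's theorem,
\[ \int_0^t\sup_{\delta/2\leq x\leq\delta}|w|\,d\tau\leq C\delta^{1-p}+C\delta^{-p}\int_0^t\int_0^{2\delta}|w|\,dx\,d\tau\leq C\delta^{1-p-\kappa}. \]
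Multiply by $\delta^\gamma$ and sum over $\delta=2^{-n}$, $n\geq0$. Together with Lemma \ref{point}(3), this bounds $\int N$. Finally, \eqref{error} follows from \eqref{approx} and $x\wedge\eps\leq\eps^{1-\gamma}(x\wedge1)^\gamma$.
\end{proof}

\subsection{Uniqueness under a lower bound on the diffusion}

\begin{theorem}\label{uniq}
Under Assumption \ref{ass}, suppose that $D(x,r)\geq c(x\wedge1)^p$ and that one of the following holds:
\begin{itemize}
\item[\rm(i)] $1\leq p<1+\theta/2$ (this includes $p=1$ for all coefficients);
\item[\rm(ii)] $1\leq p<1+\theta$ and
\begin{equation}\label{BV}
\sup_r\big(\Var\zeta'(\cdot,r)+\Var b'(\cdot,r)+\Var d'+\Var\chi'(\cdot,r)\big)<\infty.
\end{equation}
\end{itemize}
Then \eqref{weak} has exactly one solution for every finite measure $\nu_0$ and every $R_0\in[0,\bar R]$.

More precisely, let $\|\phi\|$ stand for $\|\phi\|_{\LB}$ in case {\rm(i)} and for $\|\phi\|_{\LB}+\Var\phi'$ in case {\rm(ii)}. For two solutions with $R_0=\tilde R_0$, put $e(t)=\sup_{\|\phi\|\leq1}\la\nu_t-\tilde\nu_t,\phi\ra$. Then
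\[ \sup_{t\leq T}\big(e(t)+|R_t-\tilde R_t|\big)\leq Ce(0). \]
\end{theorem}
\begin{proof}
Both norms satisfy $\|\phi(\alpha\,\cdot)\|\leq\|\phi\|$ for $0<\alpha<1$, and $\|\phi\psi\|\leq C\|\phi\|\|\psi\|$. In case (ii) the latter uses $\int(\phi')^2\leq C\|\phi\|^2$, which follows by integration by parts. So $\iK_r$ is bounded for $\|\cdot\|$, uniformly in $r$. Since $\|\chi(\cdot,r)\|\leq C$, the resource equation and Gronwall's lemma give
\begin{equation}\label{dR}
|R_s-\tilde R_s|\leq C\int_0^se(\sigma)d\sigma.
\end{equation}
By mollification, it suffices to consider $\phi\in\iC^\infty_b$ in the definition of $e(t)$. Let $f$ solve \eqref{back}, with coefficients regularized along $R$. Then $\|f_s\|\leq C$, by \eqref{FK} and, in case (ii), Lemma \ref{L1}(2). The hypothesis on $p$ allows us to choose $\gamma<\theta$ in Proposition \ref{key}. Subtracting the identities \eqref{dual} for the two solutions and using \eqref{error}, we get
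\begin{align*}
\la\nu_t-\tilde\nu_t,\phi\ra={}&\la\nu_0-\tilde\nu_0,f_0\ra+\int_0^t\la\nu_s-\tilde\nu_s,\iK_{R_s}f_s\ra ds\\
&+\int_0^t\big\la\tilde\nu_s,(L_{R_s}-L_{\tilde R_s}+\iK_{R_s}-\iK_{\tilde R_s})f_s\big\ra ds+O(\eps^{1-\gamma}).
\end{align*}
By Lemma \ref{mass}, $\la\tilde\nu_s,|f_s''|\ra\leq Cs^{-\gamma}N(s)$. With \eqref{dR}, the last integrand is therefore at most
\[ C\big(1+N(s)\big)s^{-\gamma}\int_0^se(\sigma)d\sigma\leq C\big(1+N(s)\big)\int_0^t\sigma^{-\gamma}e(\sigma)d\sigma. \]
Integrate in $s$, let $\eps\to0$ and take the supremum over $\phi$. We obtain
\[ e(t)\leq Ce(0)+C\int_0^t\sigma^{-\gamma}e(\sigma)d\sigma. \]
As $e$ is bounded and $\gamma<1$, Gronwall's lemma and \eqref{dR} conclude the proof.
\end{proof}

\begin{rmq}
By \cite[Theorem 2.1]{T}, under the conditions on the initial populations made there, the individual-based processes are tight and their limit points solve \eqref{weak}. In the setting of Theorem \ref{uniq}, the whole sequence thus converges.
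\end{rmq}

\subsection{The general case}
Without a lower bound on $D$, we still control $Df''$. This is enough when the resource is strictly monotone, because it can then serve as a clock.

\begin{theorem}\label{clock}
Under Assumption \ref{ass} alone, let $(\nu,R)$ and $(\tilde\nu,\tilde R)$ be two solutions with the same initial condition, such that $\la\nu_0,x\ra<\infty$. Let $[0,t_*]$ be the largest interval starting at $0$ on which they coincide. If $t_*<T$, then $\dot R_{t_*}=0$.
\end{theorem}
\begin{proof}
By \eqref{mom} the first moments stay bounded, and here $C$ may depend on them. Shifting time, we suppose for contradiction that $t_*=0$ and $\dot R_0\neq0$.

\paragraph{Step 1: Change of time.} On a short interval $[0,t_0]$, the function $\Theta=\tilde R^{-1}\circ R$ is well defined and $\iC^1$. The path $\mu_s=\tilde\nu_{\Theta(s)}$ satisfies the first equation of \eqref{weak} with the operator $\dot\Theta(s)(L_{R_s}+\iK_{R_s})$. Put $e(s)=\sup_{\|\phi\|_{\LB}\leq1}\la\nu_s-\mu_s,\phi\ra$. Since
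\[ \dot\Theta(s)=\frac{r_{in}-R_s-\la\nu_s,\chi(\cdot,R_s)\ra}{r_{in}-R_s-\la\mu_s,\chi(\cdot,R_s)\ra} \]
and the denominator stays away from $0$, we have $|\dot\Theta(s)-1|\leq Ce(s)$.

\paragraph{Step 2: Test functions.} Let $v$ be the regularization at scale $\eps_1$ of $\zeta(x\wedge\eps_1^{-1},R_s)$. Let $a$ be the regularization at scale $\eps$ of $D(x,R_s)$, increased by $\eps\tanh x$. Let $f$ solve \eqref{back} with $t\leq t_0$ and $\|\phi\|_{\LB}\leq1$. Lemmas \ref{point}(1) and \ref{L1}(2) apply and give
\[ a|f_s''|\leq C(1+x)(t-s)^{-1/2},\qquad\|f_s''\|_{L^1}\leq A(\eps_1), \]
where $A(\eps_1)$ does not depend on $\eps$. Following Yamada and Watanabe \cite{YW}, for $\delta\in(0,1)$ we choose a smooth probability density $k$ with compact support in $(0,\delta)$ such that $zk(z)\leq\delta$. Put $F_s(x)=\int f_s(x+z)k(z)dz$. As $|D(x,R_s)-a(s,x+z)|\leq C(z+\eps)$,
\[ \Big|D(x,R_s)F_s''(x)-\int(af_s'')(x+z)k(z)dz\Big|\leq C(\delta+\eps\|k\|_\infty)A(\eps_1)=:E. \]
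Consequently $\|F_s\|_{\LB}\leq C$ and
\[ |(\partial_s+L_{R_s})F_s|\leq E+C\delta+C|\zeta(\cdot,R_s)-v|,\qquad|L_{R_s}F_s|\leq E+C(1+x)(t-s)^{-1/2}. \]

\paragraph{Step 3: Conclusion.} For fixed parameters, $\partial_sF$ and $L_{R_s}F$ grow at most linearly, so $F$ is an admissible test function for $\nu$ and $\mu$. Thus
\[ \la\nu_t-\mu_t,F_t\ra=\int_0^t\la\nu_s-\mu_s,(\partial_s+L_{R_s}+\iK_{R_s})F_s\ra ds+\int_0^t(1-\dot\Theta(s))\la\mu_s,(L_{R_s}+\iK_{R_s})F_s\ra ds. \]
Let $\eps\to0$, then $\delta\to0$, then $\eps_1\to0$. The term $|\zeta-v|\leq C(1+x)$ disappears by dominated convergence, and we find $e(t)\leq C\int_0^t(t-s)^{-1/2}e(s)ds$. Hence $e=0$ near $0$. Then $\Theta(s)=s$ near $0$ and the two solutions coincide there, contradicting $t_*=0$.
\end{proof}

\subsection{Failure of uniqueness}

\begin{theorem}\label{nonuniq}
Let $\theta\in(0,1]$ and $p>1+\theta$. There are coefficients satisfying Assumption \ref{ass}, \eqref{BV} and $D\geq c(x\wedge1)^p$, with boundary index $\theta$, and a probability measure $\pi$ with a density and Gaussian tails, such that \eqref{weak} has two solutions on $[0,1]$ starting from $(\pi,1)$. One is stationary, and the other satisfies $R_t<1$ for all $t\in(0,1]$.
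\end{theorem}

In the example, the diffusion has narrow wells accumulating at $0$, which fill up when the resource drops. The population then spreads, consumes more, and lowers the resource further.

\begin{proof}
We take $b=d=0$ and $\zeta(x)=\theta(1-x)$.

\paragraph{Step 1: The diffusion coefficient.} Choose $q>1$, and then $\Lambda\geq2$, such that
\begin{equation}\label{param}
1+\theta+2\beta<\frac pq,\qquad\text{where }\beta=\frac{2pq}{\Lambda(q-1)}.
\end{equation}
Let $\delta_{n+1}=\delta_n^q$ and $\omega_n=\delta_n^p$, with $\delta_1\leq1/8$ so small that $\delta_{n+1}\leq\delta_n/4$ and $\omega_n\leq\delta_n/4$ for all $n\geq1$. Define
\[ D_0(x)=\min\Big\{x,\,1,\,\inf_n\big(\omega_n+\Lambda|x-\delta_n|\big)\Big\},\qquad D(x,r)=\max\big\{D_0(x),\,x\wedge(1-r)\big\}. \]
These functions are Lipschitz. The $n$-th term of the infimum exceeds $x$ outside $(\delta_n/2,2\delta_n)$. It follows that $2^{-p}(x\wedge1)^p\leq D\leq x$ and that $D(2\delta_n,r)=2\delta_n$, so the index \eqref{theta} equals $\theta$. Also $D=x$ on $[1/4,1]$.

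The set where $D_0=\omega_j+\Lambda|x-\delta_j|$ contributes at most $\frac2\Lambda\log(1/\omega_j)$ to $\int dx/D_0$, because $D_0\leq1$. Summing over $j\leq n$ gives
\begin{equation}\label{wells}
\int_z^x\frac{dy}{D_0(y)}\leq\log\frac xz+\beta\log\frac1{\delta_n},\qquad\frac{\delta_n}2\leq z\leq x\leq1.
\end{equation}
Let $U(x)=\int_1^x\zeta/D_0$, so that $e^{U(0+)}=0$. The function $e^U/D_0$ is integrable near $0$, where it equals $(e^U)'/\zeta$, and it has a Gaussian tail. Let $\pi$ be the probability measure with density proportional to it. For $f\in\iC^2_c(\R_+)$ we have $\la\pi,L_1f\ra=c\int(e^Uf')'=0$.

\paragraph{Step 2: The consumption rate.} For $n\geq1$, write $D_n=D(\cdot,1-2\omega_n)$ and $L^n=L_{1-2\omega_n}$, and put
\[ W_n(x)=\frac1{D_n(x)}\int_0^x\exp\Big(-\int_z^x\frac\zeta{D_n}\Big)dz,\qquad\varphi_n(x)=\int_x^\infty(z-x)\eta(4z)W_n(z)dz. \]
Since $D_n=x$ near $0$, the function $W_n\geq0$ is continuous on $\R_+$. It solves $(D_nW_n)'+\zeta W_n=1$, and integrating this equation gives $\int_0^{1/2}W_n\leq1/\theta$. Hence $\varphi_n\in\iC_c^2(\R_+)$ is non-negative and convex, with $\|\varphi_n\|_{\LB}\leq C$. Here and below, the constants do not depend on $n$.

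We have
\[ (L^n\varphi_n+\theta\varphi_n)'=(D_n\varphi_n'')'+\zeta\varphi_n''. \]
This function equals $1$ on $(0,1/4]$ and $0$ on $[1/2,\infty)$. On $[1/4,1/2]$ we have $D_n=x$ and $0\leq W_n\leq1$, so the equation for $W_n$ bounds its derivatives uniformly in $n$. The displayed function is therefore uniformly Lipschitz, and for some $C_0$,
\begin{equation}\label{convex}
L^n\varphi_n+\theta\varphi_n+C_0e^{-x}\quad\text{is bounded, Lipschitz and convex for all }n.
\end{equation}

Next we bound from below $S_n:=\la\pi,L^n\varphi_n\ra=\la\pi,(D_n-D_0)\varphi_n''\ra$, in which the integrand is non-negative. On the interval $|x-\delta_n|\leq\omega_n/(2\Lambda)$ we have $D_n=2\omega_n$ and $D_0\leq3\omega_n/2$. By \eqref{wells} and $0\leq\zeta\leq\theta\leq1$ on $[0,1]$, we also have $e^U\geq c\delta_n^{\theta+\beta}$ and $W_n\geq c\delta_n^{1+\beta}/\omega_n$ on this interval. Thus $S_n\geq c\delta_n^{1+\theta+2\beta}$. As $\omega_{n-1}=\delta_n^{p/q}$ and $\delta_n$ decays doubly exponentially, \eqref{param} gives
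\begin{equation}\label{gain}
8^{-n}S_n/\omega_{n-1}\longrightarrow\infty.
\end{equation}
Let $\chi_0=c_1\big(e^{-x}+\sum_n2^{-n}\varphi_n\big)$, with $c_1>0$ such that $\chi_0\leq1/2$, and set
\[ \chi(x,r)=(2r\wedge1)\chi_0(x),\qquad\bar R=r_{in}=1+\la\pi,\chi_0\ra. \]
Assumption \ref{ass} holds. So does \eqref{BV}, since $\chi_0$ is convex and Lipschitz. The pair $(\pi,1)$ is a stationary solution.

\paragraph{Step 3: Convex comparison.} Let $(\nu,R)$ be a solution on $[0,1]$ starting from $(\pi,1-6\omega_m)$, with $m\geq1$. Since $\dot R\geq1/2-R$ and $R_0\geq1/2$, we have $R\geq1/2$. So $y=1-R$ solves
\begin{equation}\label{y}
\dot y=-y+H,\qquad H(t)=\la\nu_t-\pi,\chi_0\ra.
\end{equation}
We claim that, if $y>0$ on $[0,t]$, then
\begin{equation}\label{order}
\la\nu_t-\pi,\phi\ra\geq0\quad\text{for every bounded Lipschitz convex }\phi.
\end{equation}
The argument is the classical one by propagation of convexity, see Hobson \cite{Ho}. We may assume $\phi\in\iC_b^\infty$. Let $f$ solve \eqref{back}, with coefficients regularized along $R|_{[0,t]}$. As $\zeta$ is affine, $v=\zeta$. By \eqref{FK} and the comparison theorem for $Y$, $f_s'$ is non-decreasing, so $f_s''\geq0$. Moreover $D(x,R_s)\geq x\wedge\min_{[0,t]}y$. Hence Proposition \ref{key} applies with the exponents $p=1$ and $\gamma=1/2$, and the left side of \eqref{error} tends to $0$ with $\eps$. Subtracting the identities \eqref{dual} for $(\nu,R)$ and $(\pi,1)$ gives
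\[ \la\nu_t-\pi,\phi\ra=\int_0^t\la\pi,(D(\cdot,R_s)-D_0)f_s''\ra ds+o(1)\qquad(\eps\to0). \]
The integral is non-negative, which proves \eqref{order}. In particular $H\geq0$ and $y(t)\geq6\omega_me^{-t}$ as long as $y>0$. So $y$ never vanishes, and \eqref{order} holds on $[0,1]$.

\paragraph{Step 4: A lower bound independent of $m$.} We show that there is $n_0$ such that
\begin{equation}\label{ind}
y\geq2\omega_n\ \text{ on }[2^{-n},1]\qquad\text{whenever }n_0\leq n\leq m.
\end{equation}
This holds for $n=m$ by Step 3. Assume it for some $n>n_0$, and let $G(t)=\la\nu_t-\pi,\varphi_n\ra$. By \eqref{order}, $0\leq G\leq C2^nH$ and $\la\nu_t-\pi,e^{-x}\ra\leq CH(t)$. For $t\geq2^{-n}$ we have $D(\cdot,R_t)\geq D_n$, so \eqref{convex} and \eqref{order} give
\[ \dot G(t)\geq\la\nu_t,L^n\varphi_n\ra=S_n+\la\nu_t-\pi,L^n\varphi_n\ra\geq S_n-C2^nH(t). \]
Therefore
\[ S_n(t-2^{-n})\leq C2^n\Big(H(t)+\int_0^tH(s)ds\Big). \]
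Integrating over $[2^{-n},2^{1-n}]$, we obtain $\int_0^{2^{1-n}}H\geq c8^{-n}S_n$. By \eqref{y}, $y(t)\geq e^{-1}\int_0^tH$. If $n_0$ is large, \eqref{gain} then gives $y\geq2\omega_{n-1}$ on $[2^{1-n},1]$. This proves \eqref{ind} by descending induction.

Finally let $m\to\infty$. The probability measures $\nu_t$ have uniformly bounded first moments by \eqref{mom}. The functions $R$ and $t\mapsto\la\nu_t,f\ra$, for $f\in\iC_c^2$, are Lipschitz uniformly in $m$. By the Arzel\`a--Ascoli theorem a subsequence converges, uniformly in time for the weak topology. The limit solves \eqref{weak}, starts from $(\pi,1)$, and satisfies \eqref{ind} for all $n\geq n_0$. Hence $R_t<1$ for $0<t\leq1$.
\end{proof}

\section{Existence and regularity of a function solution}

In this section we assume the following bound, which is part of Assumption 4.1 of \cite{T}.

\begin{assume}\label{assD}
There is $c>0$ such that $D(x,r)\geq cx$ on $\R_+\times[0,\bar R]$.
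\end{assume}

We first estimate the transition density of the regularized diffusion $X$ of Section \ref{secreg}. We then transfer the estimate to $\nu_t$ through \eqref{dual}.

\begin{prop}\label{kernel}
Under Assumption \ref{assD}, let $0<\gamma\leq1/2$ with $\gamma<\theta$, and put $q(y)=\sqrt y\,(y\wedge1)^{1/2-\gamma}$. For all small $\eps$, all $x\geq0$ and $0\leq s<t\leq T$, the law of $X_t$ given $X_s=x$ has a density $\rho(t,\cdot)$ such that
\[ \int_0^\infty q(y)|\rho'(t,y)|dy\leq C(t-s)^{-1/2}. \]
\end{prop}
\begin{proof}
Write $\tau=t-s$ and fix $\gamma_1\in(\gamma,\theta)$.

\paragraph{Step 1: The mass near the boundary.} Recall that $\gamma_1a\leq xv(\cdot,0)$ near $0$. It\^o's formula for the test function of Lemma \ref{mass}, with $v(\sigma,0)$ in place of $\zeta(0,R_\sigma)$, gives
\begin{equation}\label{massX}
\eP(X_{t'}\leq\delta)\leq C(\delta/\tau)^{\gamma_1},\qquad t-\tau/2\leq t'\leq t.
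\end{equation}
In particular there is no atom at $0$. On $(0,\infty)$ the laws of $X$ solve $\partial_t\rho=(a\rho)''-(v\rho)'$ in the sense of distributions. By hypoellipticity they have a smooth density $\rho$ after time $s$.

\paragraph{Step 2: An estimate at each scale.} The function $z=a\rho$ solves
\[ \partial_tz=az''-vz'+kz,\qquad k=\frac{\partial_ta+va'}a-v',\qquad|k(t,y)|\leq C(1+1/y). \]
Let $\delta>0$ and $y\in[\delta,2\delta]$. Put $\sigma=c_0(\tau\wedge\delta)$ and $\ell=\sqrt{\delta\sigma}$. Let $\xi_y$ solve $\dot\xi_y(t')=v(t',\xi_y(t'))$ with $\xi_y(t)=y$. For a small constant $c_0\leq1/2$, the tube
\[ Q_y=\{(t',y'):\ t-\sigma<t'\leq t,\ |y'-\xi_y(t')|<\ell\} \]
lies in $\{\delta/2\leq y'\leq4\delta\}$, where $a$ is comparable to $\delta$. In the variables $(t'-t)/\sigma$ and $(y'-\xi_y(t'))/\ell$, the equation for $z$ has the coefficients
\[ A=a/\delta,\qquad B_2=\frac\sigma\ell\big(v(t',\xi_y(t'))-v(t',y')\big),\qquad B_3=\sigma k. \]
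They satisfy the hypotheses of Lemma \ref{local}(2) uniformly. Hence
\[ (z+\ell|z'|)(t,y)\leq\frac{C\delta}{\sigma\ell}\iint_{Q_y}\rho. \]
Since $|\rho'|\leq C|z'|/\delta+Cz/\delta^2$ and $\ell\leq\delta$, we get $|\rho'(t,y)|\leq C\sigma^{-1}\ell^{-2}\iint_{Q_y}\rho$. The maps $y\mapsto\xi_y(t')$ are uniformly bi-Lipschitz, so a given point belongs to $Q_y$ for a set of $y$ of length at most $C\ell$. Therefore
\begin{equation}\label{dyadic}
\int_\delta^{2\delta}q(y)|\rho'(t,y)|dy\leq\frac{Cq(\delta)}\ell\cdot\frac1\sigma\int_{t-\sigma}^t\eP(\delta/2\leq X_{t'}\leq4\delta)\,dt'.
\end{equation}

\paragraph{Step 3: Summation.} We sum \eqref{dyadic} over $\delta\in2^{\mathbb Z}$. For $\delta\geq\tau$, the time $\sigma=c_0\tau$ does not depend on $\delta$, and $q(\delta)/\ell\leq C\tau^{-1/2}$. The intervals $[\delta/2,4\delta]$ have bounded overlap, so these scales contribute at most $C\tau^{-1/2}$. For $\delta<\tau$ we have $q(\delta)/\ell\leq C\delta^{-\gamma}$. By \eqref{massX}, these scales contribute at most
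\[ C\sum_{\delta<\tau}\delta^{-\gamma}(\delta/\tau)^{\gamma_1}\leq C\tau^{-\gamma}\leq C\tau^{-1/2}.\qedhere \]
\end{proof}

\begin{theorem}\label{dens}
Under Assumptions \ref{ass} and \ref{assD}, the solution of \eqref{weak} is unique, and $\nu_t$ has a density $u_t$ for each $t>0$. Let $V_t=D^{1/2}(\cdot,R_t)u_t$ and
\begin{equation}\label{range}
0<\lambda\leq1,\qquad\lambda<\tfrac12+\theta.
\end{equation}
Then
\begin{equation}\label{incr}
\|\Delta_hV_t\|_{L^1(\R)}\leq Ct^{-1/2}|h|^\lambda,\qquad|h|\leq1,\quad0<t\leq T.
\end{equation}
In particular $V_t$ has bounded variation on $\R$ if $\theta>1/2$. If moreover $\la\nu_0,\sqrt x\ra<\infty$, then for every $\lambda$ in the range \eqref{range},
\[ \sup_{0<t\leq T}t^{1/2}\big\|D^{1/2}(\cdot,R_t)u_t\big\|_{\iB^\lambda_{1,\infty}}<\infty. \]
\end{theorem}
\begin{proof}
Uniqueness is the case $p=1$ of Theorem \ref{uniq}. We may assume $\lambda>1/2$. Put $\gamma=\lambda-1/2$, and let $q$ be as in Proposition \ref{kernel}.

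Take $\psi\in\iC_c^\infty(0,\infty)$ with $|\psi|\leq q$, and let $f$ solve \eqref{back} with $\phi=\psi'$. An integration by parts and Proposition \ref{kernel} give $\|f_s\|_\infty\leq C(t-s)^{-1/2}$. We insert this in \eqref{dual}, with $(\tilde\nu,\tilde R)=(\nu,R)$, and let $\eps\to0$ using \eqref{error}. This yields
\[ |\la\nu_t,\psi'\ra|\leq Ct^{-1/2}+C\int_0^t(t-s)^{-1/2}ds\leq Ct^{-1/2}. \]
As $\nu_t(\{0\})=0$, the measure $\nu_t$ has a density $u_t$, locally of bounded variation on $(0,\infty)$, with $\int q\,|du_t|\leq Ct^{-1/2}$.

Since $D$ is Lipschitz and comparable to $x$, we have $|dV_t|\leq C\sqrt x\,|du_t|+Cx^{-1/2}u_t\,dx$. By Lemma \ref{mass},
\[ \int_{(0,\infty)}(x\wedge1)^{1-\lambda}|dV_t|\leq C\int q\,|du_t|+C\la\nu_t,x^{-\gamma}\ra\leq Ct^{-1/2} \]
and $\int_0^{2h}V_t\leq Ch^{1/2}(h/t)^\gamma$. For $0<h\leq1$ we conclude that
\[ \|\Delta_hV_t\|_{L^1(\R)}\leq2\int_0^{2h}V_t\,dx+h\int_{[h,\infty)}|dV_t|\leq Ct^{-1/2}h^\lambda. \]
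This is \eqref{incr}. The last assertion follows from it and from \eqref{mom} with $\beta=1/2$.
\end{proof}

The range \eqref{range} cannot be enlarged, whatever weight is put on time.

\begin{prop}\label{sharp}
Let $\theta\in(0,1]$, and let $\lambda\in(0,2)$ lie outside the range \eqref{range}. There are coefficients satisfying Assumptions \ref{ass} and \ref{assD}, with index $\theta$, and a stationary solution with moments of all orders, such that $D^{1/2}u\notin\iB^\lambda_{1,\infty}$.
\end{prop}
\begin{proof}
Take $b=d=\chi=0$, $R\equiv r_{in}$ and $\zeta=\theta(1-x)$. Let $D=D(x)\geq cx$ be Lipschitz, with $D(0)=0$ and $D=x$ for large $x$. With $U=\int_1^x\zeta/D$, the function $u=e^U/D$ is a stationary solution with an exponential tail, and $V=D^{-1/2}e^U$.

Suppose first that $\lambda\geq\frac12+\theta$. Choose $x/D(x)=1-1/\log(1/x)$ near $0$. The index is $\theta$, and $V$ is comparable to $x^{\theta-1/2}\log^\theta(1/x)$ near $0$. Since $\Delta_h^2V=V(\cdot+2h)$ on $(-2h,-h)$, for small $h>0$ we have
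\[ \|\Delta_h^2V\|_{L^1(\R)}\geq\int_0^hV\,dx\geq ch^{1/2+\theta}\log^\theta(1/h). \]
So $V\notin\iB^\lambda_{1,\infty}$.

Suppose now that $\lambda>1$. Choose $D=x$ near $0$ and $D^{-1/2}=1+\sum_{n\geq1}n^{-2}2^{-n}\cos(2^nx)$ on $[1,2]$. Let $\psi\in\iC_c^\infty(1,2)$ have integral $1$. The function $\psi e^{-U}$ has a Lipschitz derivative, so multiplication by it preserves $\iB^\lambda_{1,\infty}$. If $V$ were in this space, then $\psi D^{-1/2}$ would be too, and its Fourier transform would be $O(|\xi|^{-\lambda})$. But at $\xi=2^n$ this transform is asymptotic to $n^{-2}2^{-n-1}$.
\end{proof}

\section*{Appendix}
\appendix
\section{Interior parabolic estimates}\label{app}

Let $Q_\ell=(-\ell^2,0]\times(-\ell,\ell)$.

\begin{lemma}\label{local}
Let $z$ be smooth on $\overline{Q_1}$, and suppose that $\Lambda^{-1}\leq A\leq\Lambda$ and $|B_1|,|B_2|,|B_3|\leq\Lambda$ on $Q_1$.
\begin{enumerate}
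\item If $\partial_\tau z=(Az'+B_1z+H)'+B_2z'+B_3z$, then
\[ \|z\|_{L^\infty(Q_{1/2})}+\|z'\|_{L^2(Q_{1/2})}\leq C_\Lambda\big(\|z\|_{L^1(Q_1)}+\|H\|_{L^\infty(Q_1)}\big). \]
\item If $\partial_\tau z=Az''+B_2z'+B_3z$ and $|A'|\leq\Lambda$, then
\[ |z(0,0)|+|z'(0,0)|\leq C_\Lambda\|z\|_{L^1(Q_1)}. \]
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertion is the De Giorgi--Moser local bound together with Caccioppoli's inequality, see \cite{AS} and \cite[Chapter VI]{Li}. The bound is often stated with the $L^2$ norm on the right, and the usual interpolation and iteration give the $L^1$ version.

For the second assertion, write $Az''=(Az')'-A'z'$ and apply the first one to $z$. This controls $z$ in $L^\infty(Q_{1/2})$ and $z'$ in $L^2(Q_{1/2})$. The function $z_1=z'$ solves
\[ \partial_\tau z_1=(Az_1'+B_2z_1+B_3z)'. \]
Apply the first assertion to $z_1$ on $Q_{1/2}$, with $H=B_3z$.
\end{proof}

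\end{document}
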